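\documentclass[a4paper]{article}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wn}[1]{\|#1\|_{W^{1,\infty}}}

\begin{document}
\title{Pinned McKean fronts on a periodic necklace graph:\\
short proofs of existence, stability and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mori, Ogawa, and Sintavanuruk determined the thresholds at which
the McKean equation on a periodic necklace graph has stationary fronts.
They also proved that one of the two decreasing fronts is stable and the other unstable,
and that $m$ widely separated periods, with $m$ odd, carry exactly $2^m$ fronts.
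We give short, self-contained proofs of these theorems.
The pinning interval follows by enclosing the set where a front exceeds the threshold
between two half-lines and using positivity of the Green operator.
The same comparison, applied in Duhamel's formula, decides stability.
The $2^m$ fronts are the fixed points of $2^m$ explicit contractions of a cube.
No switching flow, invariant manifold, nonlinear comparison principle
or continuation in time is needed.
The argument also gives the crossing phases in closed form
and shows that the stable front attracts nearby solutions.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A bistable front in a periodic medium can remain at rest
for a whole interval of reaction parameters.
Keener \cite{Keener} studied this failure of propagation for rapidly varying diffusion.
For smooth reactions, Bastiaansen, Doelman, and Kaper \cite{BDK}
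constructed pinned patterns of several fronts under weak heterogeneity,
and Ding, Liang, and Xu \cite{DLX} reduced front dynamics to a circle flow
for large and for small periods.
The piecewise linear reaction of McKean \cite{McKean}
allows exact results without a small parameter,
such as F\'ath's pinning interval on a lattice \cite{Fath}.

Mori, Ogawa, and Sintavanuruk \cite{MOS} obtained results of this kind
on a necklace graph, in which single edges alternate with pairs of parallel edges.
For profiles that are equal on parallel edges,
a rescaling of those edges gives the case $\alpha=1/4$ of
\begin{equation}
\label{eq:evolution}
u_t=(p(x)u_x)_x-u+\one_{\{u\geq a\}},\qquad x\in\R.
\end{equation}
Here $a,\alpha\in(0,1)$ and $L_1,L_2>0$.
The coefficient $p$ has period $L=L_1+L_2$,
with $p=1$ on $[0,L_1)$ and $p=1/\alpha$ on $[L_1,L)$.
Put $KU:=-(pU')'+U$.
A \emph{front} is a function $u\in H^1_{\mathrm{loc}}(\R)$ such that
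\begin{equation}
\label{eq:front}
Ku=\one_{\{u\geq a\}}\ \text{ in distributions},
\qquad u(-\infty)=1,\qquad u(+\infty)=0.
\end{equation}
Two fronts are \emph{equivalent} if they differ by a translation in $L\mathbb Z$.

We reprove all five theorems of \cite{MOS} under their original hypotheses.
Theorem~\ref{thm:pinning} shows that fronts exist precisely for $a$
in an explicit interval $[a_-,a_+]$, and it classifies the decreasing ones
\cite[Theorems~3.6 and~3.8]{MOS}.
Theorems~\ref{thm:stable} and~\ref{thm:unstable} give stability and instability
of the two decreasing fronts at an interior threshold
\cite[Theorems~4.8 and~4.10]{MOS}.
Theorem~\ref{thm:separated} counts the fronts with separated crossings,
with constants independent of the number of crossings
\cite[Theorem~5.3 and Corollary~5.5]{MOS}.

The proofs in \cite{MOS}, the only earlier ones known to us,
start from a switching flow in the phase plane.
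Their stability analysis combines local existence, a nonlinear comparison principle
and continuation in time with two families of sub- and supersolutions,
one of which is assembled from invariant manifolds.
We use instead the positivity of two linear operators, $K^{-1}$ and $e^{-tK}$.
Let $V_\rho$ be the bounded solution of $KV_\rho=\one_{(-\infty,\rho)}$,
and put $b(\rho):=V_\rho(\rho)$.
A front whose first and last threshold points are $x_1$ and $x_2$
lies between $V_{x_1}$ and $V_{x_2}$, so that
\[
b(x_1)\leq a\leq b(x_2).
\]
For a solution of \eqref{eq:evolution} with a bounded crossing path $\rho(t)$,
the same reasoning gives
\[
b\bigl(\liminf_{t\to\infty}\rho(t)\bigr)\leq a\leq
b\bigl(\limsup_{t\to\infty}\rho(t)\bigr).
\]
We compute $b$ in closed form and find two monotone branches.
The first inequality then yields the pinning interval and the second yields instability.
Inverting the two branches produces the $2^m$ fronts.

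Several ingredients come from earlier work.
The profiles $V_\rho$, the matching function $b$, the semigroup estimates,
the map from a prescribed path to a crossing path,
and the alternating sums of Section~\ref{sec:nonmonotone} all appear in \cite{MOS}.
So does the first inequality above, which is obtained there by shooting.
We prove what we need about them.
Prescribing the set above the threshold is Amari's method for neural fields \cite{Amari},
applied to periodic media by Coombes and Laing \cite{CL}.
Moving threshold crossings of the homogeneous McKean equation
were studied by Terman \cite{Terman} and by McKean and Moll \cite{MM}.
The weighted metric in Section~\ref{sec:stability} is Bielecki's \cite{Bielecki},
and contractions built from inverse branches are familiar
from the anti-integrable limit \cite{AA,SM}.

Section~\ref{sec:linear} solves the linear equation and computes $b$.
Section~\ref{sec:pinning} determines the pinning interval,
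Section~\ref{sec:stability} treats the evolution,
and Section~\ref{sec:nonmonotone} counts the nonmonotone fronts.
The appendix proves the linear semigroup estimates.

\section{The linear equation and the matching function}
\label{sec:linear}

We write $K^{-1}$ in terms of two Floquet solutions
and read the matching function from the diagonal of the monodromy matrix.

\subsection{Bounded solutions}

With the continuous flux $z=py'$, the equation $Ky=0$ becomes
\begin{equation}
\label{eq:system}
y'=z/p,\qquad z'=y.
\end{equation}
Where $p=\mu^{-2}$, a step of length $t$ multiplies $(y,z)^{\mathsf T}$ by
\[
A_\mu(t):=\cosh(\mu t)I+\sinh(\mu t)B_\mu,
\qquad
B_\mu:=\begin{pmatrix}0&\mu\\ \mu^{-1}&0\end{pmatrix}.
\]
The matrix that advances solutions from $s$ to $s+L$ is therefore $L$-periodic in $s$, with
\begin{equation}
\label{eq:monodromy}
M(s)=
\begin{cases}
A_1(s)\,A_{\sqrt\alpha}(L_2)\,A_1(L_1-s),&0\leq s\leq L_1,\\
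A_{\sqrt\alpha}(s-L_1)\,A_1(L_1)\,A_{\sqrt\alpha}(L-s),&L_1\leq s\leq L.
\end{cases}
\end{equation}
These matrices are mutually conjugate.
They have positive entries, determinant $1$, and trace
\[
\tau:=2\cosh L_1\cosh(\sqrt\alpha L_2)
+(\alpha^{1/2}+\alpha^{-1/2})\sinh L_1\sinh(\sqrt\alpha L_2)>2.
\]
Their eigenvalues are $\lambda^{\pm1}=(\tau\pm D)/2$, where $D:=\sqrt{\tau^2-4}$.

Let $(y_\pm,z_\pm)$ solve \eqref{eq:system}
with eigenvectors of $M(0)$ for $\lambda^{\pm1}$ as initial values. Then
\begin{equation}
\label{eq:floquet}
(y_\pm,z_\pm)(x+L)=\lambda^{\pm1}(y_\pm,z_\pm)(x),
\end{equation}
so $(y_\pm,z_\pm)(x)$ is an eigenvector of $M=M(x)$ for every $x$.
The characteristic polynomial of $M$ takes the value $-M_{12}M_{21}<0$ at $M_{11}$,
and hence $\lambda^{-1}<M_{11}<\lambda$.
The equation $M_{12}z_\pm=(\lambda^{\pm1}-M_{11})y_\pm$ now gives $\pm y_\pm z_\pm>0$.
Since the Wronskian is constant, we may normalize the two solutions so that
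\begin{equation}
\label{eq:signs}
y_\pm>0,\qquad z_-<0<z_+,\qquad z_+y_--z_-y_+=1\qquad\text{on }\R.
\end{equation}

\begin{lemma}[The Green operator]
\label{lem:green}
For $q\in L^\infty(\R)$, the only bounded solution of $KU=q$ is
\begin{equation}
\label{eq:green}
\G q(x):=y_-(x)\int_{-\infty}^xy_+q+y_+(x)\int_x^\infty y_-q.
\end{equation}
We have $\G1=1$, and $\G q>0$ everywhere if $q\geq0$ is not almost everywhere zero.
For $H_\rho:=\one_{(-\infty,\rho)}$, the profile $V_\rho:=\G H_\rho$ is
\begin{equation}
\label{eq:V}
V_\rho(x)=
\begin{cases}
1+z_-(\rho)y_+(x),&x\leq\rho,\\
z_+(\rho)y_-(x),&x\geq\rho.
\end{cases}
\end{equation}
It decreases from $1$ to $0$, and its flux is bounded, continuous and negative.
\end{lemma}

\begin{proof}
By \eqref{eq:system} and \eqref{eq:floquet},
$\int_{-\infty}^xy_+=z_+(x)$ and $\int_x^\infty y_-=-z_-(x)$.
With \eqref{eq:signs}, this gives $\G1=1$ and \eqref{eq:V}.
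Positivity is clear, and it implies $|\G q|\leq\|q\|_\infty$.
The flux of $\G q$ is $z_-\int_{-\infty}^xy_+q+z_+\int_x^\infty y_-q$,
whose derivative is $\G q-q$.
Uniqueness holds because no nonzero combination of $y_+$ and $y_-$ is bounded.
Finally, $pV_\rho'(x)=z_+(\min\{x,\rho\})\,z_-(\max\{x,\rho\})$,
so the last assertion follows from \eqref{eq:floquet} and \eqref{eq:signs}.
\end{proof}

\subsection{A closed formula for the matching function}

The \emph{matching function} $b(s):=V_s(s)=z_+(s)y_-(s)$ is $L$-periodic
and takes values in $(0,1)$. Set
\begin{equation}
\label{eq:apm}
\kappa:=\alpha^{-1/2}-\alpha^{1/2},
\qquad
a_\pm:=\frac12\pm\frac{\kappa}{2D}\sinh L_1\sinh(\sqrt\alpha L_2).
\end{equation}

\begin{lemma}[The two branches]
\label{lem:b}
We have
\begin{equation}
\label{eq:b}
b(s)=\frac12+\frac{\kappa}{2D}
\begin{cases}
\sinh(\sqrt\alpha L_2)\sinh(L_1-2s),&0\leq s\leq L_1,\\
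\sinh L_1\sinh\bigl(\sqrt\alpha\,(2s-L_1-L)\bigr),&L_1\leq s\leq L.
\end{cases}
\end{equation}
Thus $b$ decreases strictly from $a_+$ to $a_-$ on $[0,L_1]$
and increases strictly back to $a_+$ on $[L_1,L]$, and $0<a_-<1/2<a_+<1$.
The inverse branches $\rho_P:[a_-,a_+]\to[0,L_1]$ and $\rho_Q:[a_-,a_+]\to[L_1,L]$
are Lipschitz.
\end{lemma}

\begin{proof}
By \eqref{eq:floquet} and \eqref{eq:signs},
\[
M=\begin{pmatrix}y_+&y_-\\ z_+&z_-\end{pmatrix}
\begin{pmatrix}\lambda&0\\ 0&\lambda^{-1}\end{pmatrix}
\begin{pmatrix}-z_-&y_-\\ z_+&-y_+\end{pmatrix},
\]
so $M_{22}-M_{11}=D(z_+y_-+z_-y_+)=D(2b-1)$.
On the other hand, both products in \eqref{eq:monodromy} have the form
\[
A_\mu(t)A_\nu(\ell)A_\mu(t')
=\cosh(\nu\ell)A_\mu(t+t')+\sinh(\nu\ell)A_\mu(t)B_\nu A_\mu(t').
\]
The first term has equal diagonal entries. Multiplying out the second gives
\[
M_{22}-M_{11}=\Bigl(\frac\nu\mu-\frac\mu\nu\Bigr)\sinh(\nu\ell)\sinh\bigl(\mu(t-t')\bigr).
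\]
This proves \eqref{eq:b}.
The other assertions follow, since the derivative of each branch is bounded away from zero.
\end{proof}

\section{The pinning interval}
\label{sec:pinning}

A front is continuous and bounded, so Lemma~\ref{lem:green} gives $u=\G\one_{\{u\geq a\}}$.
Comparing the set $\{u\geq a\}$ with two half-lines
treats monotone and nonmonotone fronts together.

\begin{theorem}[Existence and classification]
\label{thm:pinning}
A front exists if and only if $a_-\leq a\leq a_+$.
The nonincreasing fronts are the strictly decreasing profiles $V_\rho$ with $b(\rho)=a$.
For $a_-<a<a_+$ they form exactly two equivalence classes,
with crossings $\rho_P(a)\in(0,L_1)$ and $\rho_Q(a)\in(L_1,L)$.
For $a=a_-$ and $a=a_+$ they form one class, with crossing $L_1$ and $0$, respectively,
and there is no other front.
\end{theorem}

\begin{proof}
If $b(\rho)=a$, then $\{V_\rho\geq a\}=(-\infty,\rho]$,
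so $V_\rho$ is a front with crossing $\rho$.

Conversely, let $u$ be a front, and put
$x_1:=\inf\{u<a\}$ and $x_2:=\sup\{u\geq a\}$.
These numbers are finite, $x_1\leq x_2$, and $u(x_1)=u(x_2)=a$.
Applying $\G$ to the almost everywhere inequalities
$H_{x_1}\leq\one_{\{u\geq a\}}\leq H_{x_2}$ gives $V_{x_1}\leq u\leq V_{x_2}$.
In particular,
\begin{equation}
\label{eq:sandwich}
a_-\leq b(x_1)\leq a\leq b(x_2)\leq a_+.
\end{equation}
If $b(x_i)=a$ for some $i$, then $u$ touches $V_{x_i}$ at $x_i$,
and strict positivity of $\G$ forces $u=V_{x_i}$.
Otherwise $b(x_1)<a<b(x_2)$, so $a_-<a<a_+$ and $x_1<x_2$.
In that case $u(x)<a=u(x_2)$ for some $x<x_2$, and $u$ is not monotone.
Since $V_{\rho+L}=V_\rho(\cdot-L)$,
it remains to count the roots of $b=a$ modulo $L$, which is done in Lemma~\ref{lem:b}.
\end{proof}

\section{Stability and instability of the decreasing fronts}
\label{sec:stability}

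Fix $a\in(a_-,a_+)$, omit the argument of $\rho_P(a)$ and $\rho_Q(a)$,
and put $u^P:=V_{\rho_P}$ and $u^Q:=V_{\rho_Q}$.
Let $u_*=V_{\rho_*}$ be either front.
We construct the crossing path for all times by a single contraction.
Positivity confines this path near $\rho_P$ and drives it away from $\rho_Q$.

\subsection{Solutions with a prescribed path}

Let $S(t)=e^{-tK}$ be the self-adjoint semigroup on $L^2(\R)$,
extended to $L^1(\R)$ by density and to $L^\infty(\R)$ by duality.
We use the norm $\Wn{g}=\|g\|_\infty+\|g'\|_\infty$.
The following linear estimates are proved in Appendix~\ref{app:semigroup}.

\begin{lemma}[Semigroup estimates]
\label{lem:semigroup}
The operators $S(t)$ preserve nonnegativity,
and $t\mapsto S(t)g$ is weak-$*$ continuous on $[0,\infty)$ for $g\in L^\infty(\R)$.
There is $C_0=C_0(\alpha)$ such that, for $t>0$,
\begin{align}
\|S(t)g\|_\infty&\leq e^{-t}\|g\|_\infty,&
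\Wn{S(t)g}&\leq C_0e^{-t}\Wn{g},\label{eq:S1}\\
\|S(t)g\|_\infty&\leq C_0t^{-1/2}\|g\|_1,&
\Wn{S(t)g}&\leq C_0e^{-t}(t^{-1/4}+t^{-3/4})\|g\|_2.\label{eq:S2}
\end{align}
\end{lemma}

A \emph{path} is a continuous real function $\rho$ on $[0,T]$ or $[0,\infty)$.
Given a path and $u_0\in W^{1,\infty}(\R)$, define
\begin{equation}
\label{eq:mild}
u^\rho(t):=u_*+S(t)(u_0-u_*)+\int_0^tS(t-r)\bigl(H_{\rho(r)}-H_{\rho_*}\bigr)\,dr,
\end{equation}
with the integral taken in $L^2(\R)$.
A continuous function $U$ has a \emph{single crossing} at $\xi$
if $U>a$ to the left of $\xi$ and $U<a$ to its right.
We call $u^\rho$ a \emph{solution} of \eqref{eq:evolution}
if $u^\rho(t)$ has a single crossing at $\rho(t)$ for every $t$.
These are the mild solutions considered in \cite[Section~4]{MOS}.

For every $\sigma\in\R$,
\begin{equation}
\label{eq:resolvent}
V_\sigma-u_*=\int_0^\infty S(r)(H_\sigma-H_{\rho_*})\,dr.
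\end{equation}
Indeed, the integral is the solution of $KU=H_\sigma-H_{\rho_*}$
in $H^1(\R)\subset L^\infty(\R)$, and Lemma~\ref{lem:green} applies.
Since $\|H_\sigma-H_{\rho_*}\|_2=|\sigma-\rho_*|^{1/2}$,
Lemma~\ref{lem:semigroup} gives a constant $C_1$ with
\begin{equation}
\label{eq:close}
\begin{aligned}
\Wn{V_\sigma-u_*}&\leq C_1|\sigma-\rho_*|^{1/2},\\
\Wn{u^\rho(t)-u_*}&\leq C_1\Bigl(\Wn{u_0-u_*}+\max_{[0,t]}|\rho-\rho_*|^{1/2}\Bigr).
\end{aligned}
\end{equation}
Splitting the integral \eqref{eq:resolvent} at $r=t$ gives
\[
V_\sigma=u_*+S(t)(V_\sigma-u_*)+\int_0^tS(t-r)(H_\sigma-H_{\rho_*})\,dr.
\]
Subtracting this from \eqref{eq:mild}, we find that Duhamel's formula
can be centered at any $V_\sigma$, whether or not it is a front:
\begin{equation}
\label{eq:centered}
u^\rho(t)=V_\sigma+S(t)(u_0-V_\sigma)+\int_0^tS(t-r)\bigl(H_{\rho(r)}-H_\sigma\bigr)\,dr.
\end{equation}
The integrand is nonnegative when $\rho(r)\geq\sigma$
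and nonpositive when $\rho(r)\leq\sigma$.
This observation takes the place of sub- and supersolutions.
Its first consequence is the analogue of \eqref{eq:sandwich}.

\begin{lemma}[Limits of the crossing path]
\label{lem:limits}
If $u^\rho$ is a solution on $[0,\infty)$ and $\rho$ is bounded, then
\[
b\bigl(\liminf_{t\to\infty}\rho(t)\bigr)\leq a\leq
b\bigl(\limsup_{t\to\infty}\rho(t)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\ell:=\liminf\rho$ and $\sigma<\ell$, so that $\rho\geq\sigma$ after some time $t_0$.
By \eqref{eq:centered} and \eqref{eq:S1},
\[
u^\rho(t)\geq V_\sigma-\bigl(\|u_0-V_\sigma\|_\infty+e^{t_0}\bigr)e^{-t},
\qquad t\geq t_0.
\]
Evaluate at $x=\rho(t)$ along times $t\to\infty$ with $\rho(t)\to\ell$.
This gives $a\geq V_\sigma(\ell)$, and letting $\sigma\uparrow\ell$ gives $a\geq b(\ell)$.
The other inequality is proved in the same way, with $\sigma>\limsup\rho$.
\end{proof}

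We now fix the neighborhood of $u_*$.
The flux of $u_*$ is continuous and negative, so there is $c>0$ with
$u_*'\leq-2c$ almost everywhere on $I_*:=[\rho_*-1,\rho_*+1]$.
Choose $R\in(0,1)$ such that $C_1(R+R^{1/2})\leq c$
and $J:=[\rho_*-R,\rho_*+R]$ is contained in $(0,L_1)$ or in $(L_1,L)$.

\begin{lemma}[The crossing map]
\label{lem:crossing}
Let $\Wn{u_0-u_*}\leq R$.
For every path $\rho$ with values in $J$,
the profile $u^\rho(t)$ has a single crossing $\Phi\rho(t)$.
The function $\Phi\rho$ is continuous, and
\begin{equation}
\label{eq:displacement}
c\,|\Phi\rho(t)-\rho_*|\leq\|u^\rho(t)-u_*\|_\infty.
\end{equation}
For sufficiently large $\gamma$, the metric
$d(\rho,\tilde\rho):=\sup_te^{-\gamma t}|\rho(t)-\tilde\rho(t)|$ satisfies
$d(\Phi\rho,\Phi\tilde\rho)\leq\frac12d(\rho,\tilde\rho)$
on every time interval $[0,T]$ and on $[0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $\Wn{U-u_*}\leq c$.
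Then $U\geq a+c$ for $x\leq\rho_*-1$, $U\leq a-c$ for $x\geq\rho_*+1$,
and $U'\leq-c$ almost everywhere on $I_*$.
Hence $U$ has a single crossing $\xi\in I_*$.
If $\tilde U$ is a second such function, with crossing $\tilde\xi$, then
\begin{equation}
\label{eq:lipschitz}
c\,|\xi-\tilde\xi|\leq|U(\tilde\xi)-a|\leq\max_{I_*}|U-\tilde U|.
\end{equation}
By \eqref{eq:close}, this applies to every $u^\rho(t)$.
It defines $\Phi\rho$, and the choice $\tilde U=u_*$ gives \eqref{eq:displacement}.

In \eqref{eq:mild}, the second term is weak-$*$ continuous in $t$
and the third is continuous in $L^2(\R)$.
The spatial mollifications of $u^\rho$ are therefore continuous in $(x,t)$.
They converge uniformly, because $u^\rho(t)$ is Lipschitz in $x$ uniformly in $t$.
Thus $u^\rho$ is continuous in $(x,t)$, and $\Phi\rho$ is continuous by \eqref{eq:lipschitz}.
Finally, \eqref{eq:lipschitz} and the first estimate in \eqref{eq:S2} give
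\[
c\,|\Phi\rho(t)-\Phi\tilde\rho(t)|
\leq C_0\int_0^t\frac{|\rho(r)-\tilde\rho(r)|}{(t-r)^{1/2}}\,dr
\leq C_0\sqrt{\pi/\gamma}\;e^{\gamma t}\,d(\rho,\tilde\rho).
\qedhere
\]
\end{proof}

The solutions with path in $J$ correspond to the fixed points of $\Phi$.
On any time interval, there is consequently at most one for each such $u_0$.
This proves the uniqueness assertions in both theorems below.
For existence, we use that the paths from $[0,\infty)$ into a closed subinterval of $J$
form a complete metric space under $d$.

\subsection{The stable front}

\begin{theorem}[Stability]
\label{thm:stable}
Let $u_*=u^P$.
For each $\varepsilon>0$ there is $\eta>0$ such that
every $u_0$ with $\Wn{u_0-u^P}<\eta$ has a unique solution $u$ on $[0,\infty)$ with path in $J$,
and $\Wn{u(t)-u^P}<\varepsilon$ for all $t\geq0$.
Moreover, $\Wn{u(t)-u^P}\to0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Choose $\delta\in(0,R]$ with $C_1(\delta+\delta^{1/2})<\varepsilon$,
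and put $\sigma_\pm:=\rho_P\pm\delta$.
Since $b$ decreases strictly on $J$, the number
\[
\eta:=\min\{\delta,\;b(\sigma_-)-a,\;a-b(\sigma_+)\}
\]
is positive.
Let $\Wn{u_0-u^P}<\eta$.
From $V_{\sigma_-}\leq u^P\leq V_{\sigma_+}$ we obtain
$V_{\sigma_-}-\eta\leq u_0\leq V_{\sigma_+}+\eta$.
For any path $\rho$ in $[\sigma_-,\sigma_+]$,
formula \eqref{eq:centered} with $\sigma=\sigma_\pm$ then gives
\[
V_{\sigma_-}-\eta\leq u^\rho(t)\leq V_{\sigma_+}+\eta,\qquad t\geq0.
\]
Hence $u^\rho(t)\geq a$ at $x=\sigma_-$ and $u^\rho(t)\leq a$ at $x=\sigma_+$,
which means that $\Phi\rho$ is again a path in $[\sigma_-,\sigma_+]$.
Banach's theorem provides a fixed point $\rho$ on $[0,\infty)$,
and \eqref{eq:close} gives $\Wn{u^\rho(t)-u^P}<\varepsilon$.

Because $b$ decreases strictly on $J$, Lemma~\ref{lem:limits} gives
$\limsup\rho\leq\rho_P\leq\liminf\rho$.
Thus $\rho(t)\to\rho_P$.
The last assertion follows from \eqref{eq:mild},
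Lemma~\ref{lem:semigroup} and dominated convergence.
\end{proof}

\subsection{The unstable front}

\begin{theorem}[Instability]
\label{thm:unstable}
Let $u_*=u^Q$.
For each $\eta>0$ there are $u_0$ with $\Wn{u_0-u^Q}<\eta$ and a time $t_\eta>0$
such that $u_0$ has a unique solution $u$ on $[0,t_\eta]$ with path in $J$, and
\[
\Wn{u(t_\eta)-u^Q}\geq\|u(t_\eta)-u^Q\|_\infty\geq cR.
\]
\end{theorem}

\begin{proof}
Put $\sigma_+:=\rho_Q+R$.
By \eqref{eq:close}, there is $\sigma\in(\rho_Q,\sigma_+)$ such that
$u_0:=V_\sigma$ satisfies $\Wn{u_0-u^Q}<\min\{\eta,R,cR\}$.
Since $b$ increases strictly on $J$, we have $b>a$ on $[\sigma,\sigma_+]$.
For any path $\rho$ in this interval, \eqref{eq:centered} gives $u^\rho(t)\geq V_\sigma$.
At $x=\sigma$ this reads $u^\rho(t)\geq b(\sigma)>a$, so $\Phi\rho>\sigma$.
Hence $\rho\mapsto\min\{\Phi\rho,\sigma_+\}$ is a contraction
of the paths $[0,\infty)\to[\sigma,\sigma_+]$ into themselves.
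Let $\rho$ be its fixed point.

By \eqref{eq:displacement}, $\Phi\rho(0)<\sigma_+$.
If $\Phi\rho<\sigma_+$ for all times, then $u^\rho$ is a solution on $[0,\infty)$
with $b(\liminf\rho)>a$, contrary to Lemma~\ref{lem:limits}.
There is therefore a first time $t_\eta>0$ with $\Phi\rho(t_\eta)=\sigma_+$.
On $[0,t_\eta]$ we have $\rho=\Phi\rho$, so $u^\rho$ is a solution there,
and \eqref{eq:displacement} gives $\|u^\rho(t_\eta)-u^Q\|_\infty\geq cR$.
\end{proof}

\section{Fronts with several crossings}
\label{sec:nonmonotone}

We reduce a front with $m$ crossings to $m$ scalar equations
and solve them with the inverse branches of $b$.
For odd $m$ and $\rho_1<\dots<\rho_m$, put
\[
E:=(-\infty,\rho_1)\cup(\rho_2,\rho_3)\cup\dots\cup(\rho_{m-1},\rho_m),
\qquad
W:=\G\one_E=\sum_{j=1}^m(-1)^{j+1}V_{\rho_j}.
\]

\begin{lemma}[The crossing equations]
\label{lem:matching}
A front $u$ with $\{u=a\}=\{\rho_1,\dots,\rho_m\}$ exists
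if and only if $W(\rho_i)=a$ for every $i$. In that case $u=W$.
\end{lemma}

\begin{proof}
Let $U=\G\one_A$, where $A$ and its complement have positive measure.
Then $0<U<1$ and $(pU')'=U-\one_A$.
On an open interval where $\one_A=1$ almost everywhere,
the flux decreases strictly, so $U$ has no local minimum there.
Likewise, $U$ has no local maximum in an open interval where $\one_A=0$ almost everywhere.

For a front $u$ with the stated threshold set, take $A=\{u\geq a\}$.
The preceding observation shows that $u-a$ changes sign at each $\rho_i$.
Hence $\one_A=\one_E$ almost everywhere, and $u=W$.
Conversely, suppose that $W(\rho_i)=a$ for every $i$, and take $A=E$.
The limits of $W$ at $-\infty$ and $+\infty$ are $1$ and $0$.
On each component of $E$, the values of $W$ at both ends are at least $a$
and there is no local minimum, so $W>a$.
In the same way, $W<a$ outside the closure of $E$.
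Thus $W$ is a front with the stated threshold set.
\end{proof}

\begin{theorem}[The count of separated fronts]
\label{thm:separated}
There is $C=C(\alpha,L_1,L_2)>0$ with the following property.
Let $a\in(a_-,a_+)$, let $m\geq3$ be odd, and let $N_1<\dots<N_m$ be integers
whose smallest gap $n$ satisfies
\begin{equation}
\label{eq:gap}
C\lambda^{-n}\leq\min\{a-a_-,\,a_+-a\}.
\end{equation}
Then exactly $2^m$ fronts take the value $a$ once in each period $[N_iL,(N_i+1)L)$
and nowhere else.
They are labelled by the words $X\in\{P,Q\}^m$,
and the crossings $N_iL+s_i$ of the front with label $X$ satisfy
\begin{equation}
\label{eq:phases}
|s_i-\rho_{X_i}(\theta_i)|\leq C\lambda^{-n},
\end{equation}
where $\theta_i:=a$ for odd $i$ and $\theta_i:=1-a$ for even $i$.
In particular, for every such $a$ and $m$
there are infinitely many inequivalent fronts with $m$ crossings.
\end{theorem}

\begin{proof}
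Write $\rho_i=N_iL+s_i$.
The sum $\sum_{j>i}(-1)^{j+1}$ is $0$ for odd $i$ and $1$ for even $i$.
By \eqref{eq:V} and \eqref{eq:floquet}, the equations $W(\rho_i)=a$ therefore read
\begin{equation}
\label{eq:phase_system}
b(s_i)=\theta_i+F_i(s),\qquad i=1,\dots,m,
\end{equation}
where
\[
F_i(s):=-\sum_{j<i}(-1)^{i+j}\lambda^{N_j-N_i}z_+(s_j)y_-(s_i)
-\sum_{j>i}(-1)^{i+j}\lambda^{N_i-N_j}z_-(s_j)y_+(s_i).
\]
The functions $y_\pm$ and $z_\pm$ are Lipschitz on $[0,L]$, and
$\sum_{j\neq i}\lambda^{-|N_i-N_j|}\leq2\lambda^{-n}/(1-\lambda^{-1})$.
On the cube $[0,L]^m$ with the maximum norm,
both $|F_i|$ and the Lipschitz constant of $F_i$ are thus at most $C_2\lambda^{-n}$,
with $C_2=C_2(\alpha,L_1,L_2)$.
Let $\Lambda\geq1$ be a Lipschitz constant for $\rho_P$ and $\rho_Q$,
and set $C:=2\Lambda C_2$.

Since $a_-+a_+=1$, condition \eqref{eq:gap} keeps $\theta_i+F_i(s)$ in $(a_-,a_+)$.
For each word $X$ we may therefore define
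\[
T_X:[0,L]^m\to[0,L]^m,\qquad T_X(s)_i:=\rho_{X_i}\bigl(\theta_i+F_i(s)\bigr).
\]
By Lemma~\ref{lem:b}, a point of the cube solves \eqref{eq:phase_system}
exactly when it is fixed by some $T_X$.
Each $T_X$ has Lipschitz constant at most $C\lambda^{-n}/2<1$,
so it has one fixed point, and this point satisfies \eqref{eq:phases}.
Its $i$th coordinate lies in $(0,L_1)$ if $X_i=P$ and in $(L_1,L)$ if $X_i=Q$.
The $2^m$ fixed points are therefore distinct and lie in $(0,L)^m$,
and Lemma~\ref{lem:matching} gives the count.
Finally, equivalent fronts have the same gaps $N_{i+1}-N_i$,
and \eqref{eq:gap} holds for all large $n$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The range of $b$ is the pinning interval,
its direction of monotonicity at a root decides stability,
and its two inverse branches label the nonmonotone fronts.
Inverting \eqref{eq:b} gives the crossing phases of the decreasing fronts:
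\[
\rho_P(a)=\frac{L_1}2
-\frac12\operatorname{arsinh}\frac{(2a-1)D}{\kappa\sinh(\sqrt\alpha L_2)},
\qquad
\rho_Q(a)=L_1+\frac{L_2}2
+\frac1{2\sqrt\alpha}\operatorname{arsinh}\frac{(2a-1)D}{\kappa\sinh L_1}.
\]
These formulas and the convergence in Theorem~\ref{thm:stable} are not stated in \cite{MOS}.

That paper also describes the invariant manifolds of the period map
and finds the sharp minimum gap for one symmetric family at $a=1/2$.
Those results are not needed for the five theorems, and we have not reproved them.
As in \cite{MOS}, the stability statements concern solutions with one crossing.
On the graph, they concern perturbations that are equal on parallel edges.

\appendix
\section{Proof of the semigroup estimates}
\label{app:semigroup}

\begin{proof}[Proof of Lemma~\ref{lem:semigroup}]
Write $S(t)=e^{-t}S_0(t)$ with $S_0(t)=e^{-tK_0}$.
Here $K_0=K-1$ is the self-adjoint operator of the Dirichlet form
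$\int p|U'|^2$ on $H^1(\R)$, with domain $\{U\in H^1(\R):pU'\in H^1(\R)\}$.
We use the standard fact \cite[Sections~1.3--1.4]{Davies} that such a form
generates consistent, positivity preserving contraction semigroups
on $L^1$, $L^2$ and $L^\infty$.
The first two are strongly continuous, and the third is the adjoint of the first.
This gives positivity, weak-$*$ continuity and the first estimate in \eqref{eq:S1}.

For \eqref{eq:S2}, let $g\in L^2(\R)$, $U:=S_0(t)g$ and $v:=pU'$.
The spectral theorem gives
\[
\|U\|_2\leq\|g\|_2,\qquad
\|p^{1/2}U'\|_2\leq t^{-1/2}\|g\|_2,\qquad
\|v'\|_2\leq t^{-1}\|g\|_2.
\]
Apply the inequality $\|\phi\|_\infty^2\leq\|\phi\|_2\|\phi'\|_2$ to $U$ and to $v$.
Since $1\leq p\leq\alpha^{-1}$, we obtain
\[
\|U\|_\infty\leq t^{-1/4}\|g\|_2,\qquad
\|U'\|_\infty\leq\|v\|_\infty\leq\alpha^{-1/4}t^{-3/4}\|g\|_2.
\]
By duality, $\|S_0(t)\|_{1\to2}\leq t^{-1/4}$,
and hence $\|S_0(t)\|_{1\to\infty}\leq(t/2)^{-1/2}$.
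This proves \eqref{eq:S2}.

It remains to bound the derivative of $S_0(t)g$ for Lipschitz $g$.
First let $g\in H^1(\R)$ with $\beta:=\|pg'\|_\infty<\infty$.
For $h>0$, put $U:=(1+hK_0)^{-1}g$ and $v:=pU'$.
Then $hv'=U-g\in H^1(\R)$, so $v\in H^2(\R)$ and
\[
hpv''=v-pg'.
\]
Thus $v$ tends to zero at infinity and is strictly convex wherever $v>\beta$.
It cannot have a maximum above $\beta$, and the same holds for $-v$.
Hence $\|pU'\|_\infty\leq\beta$.
Iterating and passing to the $L^2$ limit in
$S_0(t)g=\lim_{n\to\infty}(1+tK_0/n)^{-n}g$ gives
\[
\|(S_0(t)g)'\|_\infty\leq\beta\leq\alpha^{-1}\|g'\|_\infty.
\]
For general $g\in W^{1,\infty}(\R)$, apply this to $g_n:=\chi(\cdot/n)g$,
where $\chi\in C_c^\infty(\R)$, $0\leq\chi\leq1$ and $\chi(0)=1$.
Then $\limsup\|g_n'\|_\infty\leq\|g'\|_\infty$ and $S_0(t)g_n\to S_0(t)g$ weak-$*$,
so the bound passes to $g$.
This completes the proof of \eqref{eq:S1}.
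\end{proof}

\end{document}
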